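# Saturation, conical emission and steering of the Bose-enhanced halo in fast condensate collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the angular distribution of atoms scattered in a fast collision of Thomas-Fermi condensates, keeping Bose enhancement and the mean-field phases to all orders. The mean field reduces exactly to one direction-dependent chirp. At every gain, the yield in each direction lies between the spontaneous value and the chirp-free value, and a harmonic potential tunes it across this range. Gain alone cannot produce strong end-fire modes: for a long cigar, the ratio of axial to transverse yields saturates at $[\cosh(\pi\sqrt7/2)/2\pi]^{1/2}\approx2.25$. With the mean field included, the long axis is favored at low gain, but in the high-gain limit the halo concentrates on a cone at $35.3^\circ$ from it. Suitable trap frequencies close this cone into two opposite beams.

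## I. Introduction

Two colliding Bose-Einstein condensates emit atom pairs into a shell in momentum space. Although $s$-wave scattering is isotropic, Bose enhancement can favor some directions, as it does in superradiant light scattering [1]. How strong this preference can become decides whether a collision can serve as an unseeded source of twin beams.

Deuar *et al.* [2] collided cigar-shaped clouds along a short axis $z$. They measured a ratio $\Gamma_N\approx1.4$ between the yields along the long axis $x$ and the other short axis $y$. Their simulations gave a weaker anisotropy of the same sign, which they traced to parametric gain competing with mean-field deflection. They assigned each direction a gain exponent proportional to its escape time, and suggested that higher gain would give $\Gamma_N\gg1$.

Other treatments cover parts of the problem. Ziń *et al.* [3] included Bose enhancement nonperturbatively, for spherical Gaussian clouds without the mean field. Ziń and Wasak [4] treated elongated clouds and included the mean field through eikonal phases, without Bose enhancement. Vardi and Moore [5] modeled a static source with a fitted, direction-dependent loss rate. They found end-fire emission near threshold and a loss of directionality far above it. Axial beams were also found numerically for molecular dissociation [6].

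Here we treat the shape, separation, gain and mean field of the clouds together. We obtain sharp bounds at every gain, a closed-form angular distribution at high gain, and the directions that ultimately dominate. Our starting point, Eq. (5), is the leading order of Bogoliubov theory for fast collisions and is derived by the usual envelope expansion. Its consequences, Eqs. (8)–(18), are proved without further approximation.

Section II reduces the collision to independent rays, and Sec. III evaluates the mean field. Sections IV and V treat arbitrary and high gain. Section VI compares the results with superradiance, and Sec. VII concludes. The high-gain proofs are in the Appendix.

## II. Ray description of a fast collision

A condensate with peak density $\rho_0$, coupling constant $g$ and radii $R_i$ is split at $t=0$ into halves moving along $z$ at $\pm v_0=\pm\hbar k_0/m$. We measure lengths in units of $R_z$ and times in units of $R_z/v_0$, and define

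$$\epsilon=\frac1{k_0R_z},\qquad \gamma=\frac{g\rho_0R_z}{\hbar v_0}.$$

The parameters of Ref. [2] give $\epsilon\approx0.046$ and a gain $\gamma\approx2.3$. Allowing an external potential $U$ during the collision, the condensate and the scattered field obey

$$\begin{aligned}
i\partial_t\Psi&=\left[-\tfrac\epsilon2\nabla^2+U+\gamma|\Psi|^2\right]\Psi,\\
i\partial_t\hat\delta&=\left[-\tfrac\epsilon2\nabla^2+U+2\gamma|\Psi|^2\right]\hat\delta+\gamma\Psi^2\hat\delta^\dagger,
\end{aligned}\tag1$$

with $\hat\delta$ initially in vacuum.

By a fast collision we mean $\epsilon\to0$ at fixed $\gamma$ and $U$. If $\omega_z$ is the initial trap frequency, then $\gamma/\epsilon=2(g\rho_0/\hbar\omega_z)^2$, so this limit selects the Thomas-Fermi profile. In the scaled coordinates $X_i=x_iR_z/R_i$, the profile is $\rho=\max(1-|\mathbf X|^2,0)$. A unit step in the direction $\mathbf n$ changes $\mathbf X$ by a vector $\mathbf e$, with

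$$e_i=n_iR_z/R_i,\qquad \kappa(\mathbf n)=|\mathbf e|^2.\tag2$$

For a long cigar, $\kappa\approx0$ along $x$ and $\kappa=1$ along $y$.

Write $\Psi=(\psi_+e^{iz/\epsilon}+\psi_-e^{-iz/\epsilon})e^{-it/2\epsilon}$. Dispersion of the envelopes carries a factor $\epsilon$, and higher harmonics are detuned by order $1/\epsilon$. To leading order,

$$i(\partial_t\pm\partial_z)\psi_\pm=\left[U+\gamma|\psi_\pm|^2+2\gamma|\psi_\mp|^2\right]\psi_\pm.\tag3$$

Thus $|\psi_\pm|^2=\rho_\pm/2$, where $\rho_\pm=\rho(\mathbf X\mp t\hat{\mathbf z})$. The clouds stop overlapping at $t=1$.

Now take two opposite patches of the halo around $\pm\mathbf n$, away from the collision axis. Give them an angular size $\vartheta$ with $\epsilon\ll\vartheta\ll\sqrt\epsilon$. In these patches put $\hat\delta=(\hat ae^{is/\epsilon}+\hat be^{-is/\epsilon})e^{-it/2\epsilon}$, where $s=\mathbf n\cdot\mathbf x$. Three effects vanish in the limit:

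- Diffraction within a patch produces phases of order $\vartheta^2/\epsilon$.
- The smooth coefficients transfer wave numbers of order one, so exchange between patches affects a fraction $\epsilon/\vartheta$ of the modes.
- The density grating and the terms $\psi_\pm^2$ are detuned by $2(1\pm n_z)/\epsilon$.

The remaining equations are

$$\begin{aligned}
i(\partial_t+\partial_s)\hat a&=V\hat a+\gamma fe^{i\theta}\hat b^\dagger,\\
-i(\partial_t-\partial_s)\hat b^\dagger&=V\hat b^\dagger+\gamma fe^{-i\theta}\hat a,
\end{aligned}\tag4$$

with $f=\sqrt{\rho_+\rho_-}$, $\theta=\arg(\psi_+\psi_-)$ and $V=U+\gamma(\rho_++\rho_-)$.

Each line parallel to $\mathbf n$ is therefore an independent amplifier. Let $K_{\mathbf X}(S)$ be the Green function from $\hat b^\dagger$ at $\mathbf X$ and $t=0$ to $\hat a$ at $t=1$, displaced by $S$ along the line. The line emits $\int ds\,dS\,|K|^2$ atoms per transverse mode. There are $d\Omega/(2\pi\epsilon)^2$ transverse modes per unit area, so

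$$\frac{dN}{d\Omega}=\frac{k_0^2R_xR_y}{4\pi^2}F(\mathbf n),\qquad F=\int d^3X\int dS\,|K_{\mathbf X}(S)|^2.\tag5$$

The anisotropy of Ref. [2] is $\Gamma_N=F(\hat{\mathbf x})/F(\hat{\mathbf y})$. Deflection angles are of order $\epsilon\gamma$ and do not appear at this order. The mean-field phases are of order $\gamma$, like the gain, and must be kept.

## III. Mean-field effects: Reduction to a chirp

Let $U(\mathbf x)$ be a static quadratic form, possibly zero. Integrating Eq. (3) along its characteristics gives, inside the overlap region,

$$\begin{aligned}
\theta&=-\gamma\left[\frac t2(\rho_++\rho_-)+\int_{-t}^t\rho(\mathbf X+t'\hat{\mathbf z})\,dt'\right]-\int_{-t}^tU(\mathbf x+t'\hat{\mathbf z})\,dt'\\
&=-\gamma\left[3t(1-|\mathbf X|^2)-\tfrac53t^3\right]-2tU(\mathbf x)-\tfrac23t^3U(\hat{\mathbf z}).
\end{aligned}\tag6$$

In the same region, $V=U+2\gamma(1-|\mathbf X|^2-t^2)$.

We remove $V$ from Eq. (4) by absorbing into $\hat a$ and $\hat b$ the phases $\varphi_\pm$ that solve $(\partial_t\pm\partial_s)\varphi_\pm=V$. The coupling then has the phase $\Theta=\theta+\varphi_++\varphi_-$, which satisfies

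$$(\partial_t^2-\partial_s^2)\Theta=\partial_t^2\theta-\partial_s^2\theta+2\partial_tV=2\gamma\beta t.\tag7$$

The three terms are $10\gamma t-4tU(\hat{\mathbf z})$, $-6\gamma\kappa t+4tU(\mathbf n)$ and $-8\gamma t$. For a physical potential $\frac m2\sum_i\Omega_i^2x_i^2$, using $g\rho_0=m\omega_z^2R_z^2/2$, they give

$$\boxed{\ \beta(\mathbf n)=1-3\kappa(\mathbf n)+\frac{2}{\omega_z^2}\Big(\sum_i\Omega_i^2n_i^2-\Omega_z^2\Big).\ }\tag8$$

The overlap region is convex in $(s,t)$. Within it, Eq. (7) therefore implies that $\Theta$ equals $\gamma\beta t^3/3$ plus a function of $u=t-s$ and a function of $w=t+s$. These two functions only rephase $\hat a$ and $\hat b$. The entire effect of the mean field on the yield is thus one chirp, the same on all parallel lines.

In a free collision $\beta=1-3\kappa$. The first term is the drift of the resonance as the mean field decays and slows the clouds. The second is the Doppler shift caused by their expansion along $\mathbf n$. The two cancel at $\kappa=1/3$. A related compensation of spatial and temporal detuning is used in Raman amplifiers [7].

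Iterating Eq. (4) gives a sum over zigzag paths. A path $S_t$ starts from $S_0=0$ with velocity $v_t=-1$ and reverses at times $t_1<\dots<t_M$. Up to an overall phase,

$$K_{\mathbf X}(S)=\sum_{M\ \rm odd}\gamma^M\!\int\! d^Mt\;\delta(S-S_1)\prod_{j=1}^Mf(\mathbf X+S_{t_j}\mathbf e,t_j)\,e^{i(-1)^{j+1}\gamma\beta t_j^3/3}.\tag9$$

The series converges absolutely. Its first term gives the isotropic Born yield

$$F_B=\frac{\gamma^2}2\int d^3X\,dt\,f^2=\frac{\pi\gamma^2}{18}.\tag{10}$$

Inserted in Eq. (5), this reproduces the classical count of two atoms per collision with the $s$-wave cross section for identical bosons.

We write $F_0$ for the yield from gain alone, obtained by setting $\beta=0$. In the equatorial plane $n_z=0$, rotational symmetry in $\mathbf X$ makes the yield at given $\gamma$ a function $F(\kappa,\beta)$.

## IV. Anisotropy at arbitrary gain

### A. Sharp bounds and steering

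For every gain and direction, and for any external potential in Eq. (4),

$$F_B\le F(\mathbf n)\le F_0(\mathbf n).\tag{11}$$

A potential changes only the phases in the path sum, so the upper bound is the triangle inequality.

For the lower bound, integrate the rephased equation for $\hat a$ at fixed $u$:

$$\hat a_{\rm out}(u)=\hat a_{\rm in}(u)-i\hat J^\dagger,\qquad \hat J^\dagger=\frac\gamma2\int dw\,fe^{i\Theta}\,\hat b^\dagger(u,w).$$

The field $\hat b(u,\cdot)$ is the output of the same amplifier with its coupling switched off beyond $u$. It therefore has canonical commutators in $w$. Since $\hat a_{\rm in}$ annihilates the state,

$$\langle\hat a_{\rm out}^\dagger\hat a_{\rm out}\rangle=\langle\hat J\hat J^\dagger\rangle\ge[\hat J,\hat J^\dagger]=\frac{\gamma^2}4\int dw\,f^2.$$

Integrating over $u$ and over the lines, with $du\,dw=2\,ds\,dt$, gives $F\ge F_B$.

Both bounds are sharp. The upper one is attained at $\beta=0$. For $M\ge3$ and fixed $S$, the phase in Eq. (9) is $\beta$ times a nonconstant polynomial. The Riemann-Lebesgue lemma and dominated convergence then give $F\to F_B$ as $|\beta|\to\infty$.

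By Eq. (8), the curvatures $\Omega_x^2$ and $\Omega_y^2$, allowed either sign, set $\beta(\hat{\mathbf x})$ and $\beta(\hat{\mathbf y})$ independently. Hence

$$\frac{F_B}{F_0(\hat{\mathbf y})}\le\Gamma_N\le\frac{F_0(\hat{\mathbf x})}{F_B},\tag{12}$$

and harmonic potentials realize every value strictly inside this range. One can keep the full Bose enhancement along one axis while removing it along the other.

### B. Gain favors the long axis

At every gain, $F(\kappa,0)$ is strictly decreasing in $\kappa$. To see this, put $\nu=\sqrt\kappa$ and expand $|K|^2$. The yield becomes a positive superposition, with weights independent of $\nu$, of integrals

$$H(\nu)=\int dX_1\prod_jf(\mathbf X+\nu s_j\hat{\mathbf x},t_j).$$

Shifting $X_1$ lets us assume $\sum_js_j=0$.

The function $fe^{X_1^2}$ is even and log-concave in $X_1$, because $\partial_{X_1}^2\ln\rho_\pm\le-2$. Marginals of log-concave functions are log-concave [8]. It follows that $H(\nu)\exp(\nu^2\sum_js_j^2)$ is even and log-concave, and so nonincreasing for $\nu\ge0$. Beyond the Born term, $\sum_js_j^2>0$ almost everywhere, which gives strict decrease at every higher order.

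At fixed $\beta$, the chirp multiplies the integrand of the $\gamma^4$ term by a cosine equal to $1+O(\gamma^2)$. With the mean field included, we therefore have

$$\Gamma_N=1+c_2\gamma^2+O(\gamma^4),\qquad c_2>0\ \text{ if }R_x>R_y.\tag{13}$$

This is the sign observed in Ref. [2].

## V. Anisotropy at high gain

### A. Saturation of the gain anisotropy

As $\gamma\to\infty$ with $\kappa$ and $\gamma\beta^2$ bounded, the equatorial yield obeys

$$\boxed{\ \frac{F(\kappa,\beta)}{F(0,0)}=\frac1{\sqrt{D(\kappa)}}\exp\left[-\frac{\gamma\beta^2}{6(1+\kappa)}\right]+o(1),\ }\tag{14}$$

where

$$D(\kappa)=\prod_{l\ge1}\left[1+\frac{2\kappa}{l(l+1)}\right]=\frac{\cosh\left(\pi\sqrt{2\kappa-1/4}\right)}{2\pi\kappa}.\tag{15}$$

This is proved in part 2 of the Appendix. The determinant $D$ is the one found by Anderson and Darling in statistics [9].

For a cigar with $R_y=R_z=R_x/\lambda$, gain alone gives $\Gamma_N\to[D(1)/D(\lambda^{-2})]^{1/2}$. This increases with $\lambda$, and

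$$\lim_{\lambda\to\infty}\lim_{\gamma\to\infty}\frac{F_0(\hat{\mathbf x})}{F_0(\hat{\mathbf y})}=\sqrt{\frac{\cosh(\pi\sqrt7/2)}{2\pi}}\approx2.25.\tag{16}$$

By Sec. IV B, the ratio never exceeds $F(0,0)/F(1,0)$, which is continuous in $\gamma$ and has finite limits at both ends. The anisotropy due to gain alone is thus bounded uniformly in both gain and elongation.

Pancakes with $R_x=R_z/\lambda$ and $R_y=R_z$, proposed in Ref. [2], behave differently. There $F_0(\hat{\mathbf y})/F_0(\hat{\mathbf x})\to[D(\lambda^2)/D(1)]^{1/2}$, which grows as $e^{\pi\lambda/\sqrt2}/\lambda$.

### B. Conical emission

Part 3 of the Appendix proves two estimates, uniformly over directions for a fixed cloud shape and with constants $c,C>0$:

$$\ln F=\tfrac43\gamma+o(\gamma)\qquad\text{if }|\beta|\le1/\gamma,\tag{17}$$

$$F\le C\gamma\exp\left[\tfrac43\gamma-c\gamma\min(\beta^2,1)\right].\tag{18}$$

Gain alone therefore has the same exponent in every direction, and any fixed chirp strictly lowers it.

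If $\beta(\mathbf n)$ has a zero, the directions with $|\beta|\le1/\gamma$ fill a solid angle at least of order $\gamma^{-2}$. **All but an exponentially small fraction of the halo then lies in any fixed neighborhood of the set $\beta(\mathbf n)=0$.**

For a free collision this set is the cone $\kappa=1/3$. It exists exactly when the longest radius is at least $\sqrt3R_z$. For a cigar, its half-angle $\alpha$ about the long axis satisfies

$$\sin^2\alpha=\frac{\lambda^2-3}{3(\lambda^2-1)}.\tag{19}$$

A long cigar has $\alpha\to35.3^\circ$, and its end-fire directions receive an exponentially small share of the atoms. In its equatorial plane, $\kappa=\sin^2\phi$ at azimuth $\phi$. Equation (14) then gives four peaks of shape $\exp[-\gamma(\phi-\phi_0)^2]$, centered where $\sin^2\phi_0=1/3$.

At $\lambda=\sqrt3$ the cone closes into two beams along $\pm x$. A potential achieves the same for any shape, since

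$$\beta(\mathbf n)=\beta(\hat{\mathbf x})n_x^2+\beta(\hat{\mathbf y})n_y^2-2n_z^2.$$

Choosing $\beta(\hat{\mathbf x})=0$ and $\beta(\hat{\mathbf y})<0$ leaves only $\pm\hat{\mathbf x}$. Exchanging these conditions sends the beams along the short axis $y$.

## VI. Relation to superradiance

The escape-time estimate of Ref. [2] stops the amplification once an atom has left the overlap region. However, a departing atom stimulates pairs whose second members travel back through that region. This is the feedback of a backward-wave oscillator [10].

At high gain, the dominant chirp-free paths in Eq. (9) reverse at a rate of order $\gamma$. For most of the collision they stay within a distance of order $\gamma^{-1/2}$ of the center. Their exponent, $2\gamma\int_0^1(1-t^2)\,dt=4\gamma/3$, is set by the lifetime of the overlap, and the shape enters only the prefactor.

The loss of geometric selectivity was anticipated by Vardi and Moore for a static source [5]. Equation (14) gives the residual anisotropy for a collision with no fitted parameter. Equations (17) and (18) show that the mean field restores exponential selectivity, in directions fixed by phase matching.

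## VII. Conclusions and outlook

In a fast collision, the shape of the clouds and their mean field play different roles. For a cigar, the shape favors the long axis by a bounded factor. The mean field produces the chirp (8), whose zeros determine where the atoms go at high gain.

The high-gain results take $\epsilon\to0$ before $\gamma\to\infty$ and assume undepleted condensates. We have not proved an error bound for Eq. (5) at finite $\epsilon$. The high-gain limits can also set in slowly, since the small parameter in the proof of Eq. (14) is $1/\ln\gamma$.

The same caution applies to the cone. A WKB estimate of the axial exponent of a free, long cigar is

$$2\gamma\max_q\int_0^1\mathrm{Re}\sqrt{(1-t^2)^2-(t^2/2-q)^2}\,dt\approx1.28\gamma,$$

close to the $1.33\gamma$ on the cone. We therefore do not expect a visible cone at the gain of Ref. [2], and we do not explain the magnitude measured there. The exact exponents away from the cone, which govern $\Gamma_N$ for a free cigar at high gain, remain to be found.

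The most accessible prediction is the steering law of Eqs. (8) and (12), which holds at any gain. Scanning the curvature of a potential applied during the collision should maximize the yield along $\mathbf n$ precisely when $\beta(\mathbf n)=0$.

## Appendix: A random-path treatment

Below, $c$ and $C$ are positive constants that may depend on an upper bound for $\kappa$. Norms refer to the variable $S$. We use

$$1-(t+|\mathbf X|)^2\le f\le\max(1-t^2-|\mathbf X|^2,0).\tag{A1}$$

### 1. Telegraph representation

Following Kac [11], let the reversals form a Poisson process of rate $\gamma f_0(t)$ on $[0,T]$. Here $f\le f_0\le1$ along the paths, and $f$ vanishes on them after $T$.

Two integrations by parts turn the phase in Eq. (9) into $\gamma\beta\int_0^TtS_t\,dt$ plus a function of the endpoint. We drop that function and shift the endpoint to time $T$, neither of which affects the norms. With $r=\gamma\int_0^Tf_0\,dt$,

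$$\begin{aligned}
K_{\mathbf X}(S)\,dS&=e^r\,\mathbb E[W;\ S_T\in dS,\ v_T=+1],\\
W&=e^{i\gamma\beta\int_0^TtS_t\,dt}\prod_j\frac{f(\mathbf X+S_{t_j}\mathbf e,t_j)}{f_0(t_j)}.
\end{aligned}\tag{A2}$$

Using the delta function to fix the last reversal gives $|K|\le\gamma e^r/2$. Also, $K=0$ unless $|S|\le1$ and $|\mathbf X|\le1+\sqrt\kappa$.

Suppose $f_0$ is smooth and bounded below on $[0,t_*]$. The velocity has drift $-2\gamma f_0v_t$, so $S_t+v_t/(2\gamma f_0)$ differs by $O(1/\gamma)$ from a martingale. This martingale has jumps of size $j=O(1/\gamma)$ and deterministic predictable variance $\sigma^2=\int dt/(\gamma f_0)$.

By the martingale central limit theorem [12], $\sqrt\gamma S_t$ converges on $[0,t_*]$ to a Brownian motion with variance $\int dt/f_0$. The martingale Bernstein inequality [13] bounds the probability of an excursion $d$ by $2\exp[-d^2/(2\sigma^2+2jd)]$. For fixed $d>0$, therefore,

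$$\mathbb P\left(\max_{t\le t_*}|S_t|>d\right)\le Ce^{-c\gamma}.\tag{A3}$$

### 2. The equatorial distribution

Take $\mathbf e=\sqrt\kappa\,\hat{\mathbf x}$ and $\mathbf X=(\boldsymbol\xi/\sqrt\gamma,Z)$. Put $\chi=\beta\sqrt\gamma$ and $L=\ln\gamma$. Choose $f_0(t)=f(Z\hat{\mathbf z},t)$, which is concave and decreasing up to $T=1-|Z|$. Until the last step we assume $|Z|\le\gamma^{-1/3}$, and all estimates are uniform in this range.

**The endpoint distribution is broad.** Start the process with velocity $-1$ at a time $t'$ bounded away from 1. Let $p$ be the density of $S_T$ on the event $v_T=+1$.

Condition on the number of reversals and on the even-numbered ones. These cut $[t',T]$ into intervals of lengths $\Delta_k$ with right ends $\tau_k$. Each interval contains one odd-numbered reversal, independently, with density proportional to $f_0$. A concave density on such an interval is at most $2/\Delta_k$, so its variance is at least $\Delta_k^2/48$.

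Conditionally, $S_T$ is a constant minus twice the sum of these times. Its density is log-concave, with variance $\sigma^2\ge\sum_k\Delta_k^2/12$. Such a density is unimodal and bounded by $1/\sigma$ [14].

Let $\zeta(t)=(1-t+\gamma^{-1/3})^{-1}$. Since $\zeta$ increases and $f_0\le2/\zeta$,

$$\sum_k\Delta_k\zeta(\tau_k)\ge\int_{t'}^T\zeta\,dt\ge cL,\qquad \mathbb E\sum_k\zeta(\tau_k)^2\le\gamma^{2/3}+\gamma\int f_0\zeta^2dt\le C\gamma L.$$

The Cauchy-Schwarz inequality gives $\mathbb E[\sigma^{-2};v_T=+1]\le C\gamma/L$. Hence

$$\|p\|_\infty\le C\sqrt{\gamma/L},\qquad\|p(\cdot+y)-p\|_1\le C|y|\sqrt{\gamma/L}.\tag{A4}$$

From now on $p$ refers to $t'=0$. The velocity correlation is $\exp(-2\gamma\int f_0\,dt)$, and $f_0$ is decreasing with $f_0\ge T-t$. Therefore

$$\mathbb ES_t^2\le\int_0^t\frac{dt'}{\gamma f_0}\le\frac1\gamma\ln\frac1{T-t}.\tag{A5}$$

Applying this at $t=T-\gamma^{-1/2}$ and using $|v_t|=1$ gives $\mathbb ES_T^2\le CL/\gamma$. The mass of $p$ tends to $1/2$. The Chebyshev and Cauchy-Schwarz inequalities then give $\|p\|_2^2\ge c\sqrt{\gamma/L}$, so

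$$\|p\|_\infty\le C\|p\|_2^2.\tag{A6}$$

**The weight is determined early.** Let $W_*$ be the part of $W$ accumulated before a fixed time $t_*<1$. Write $\rho_<=1-(t+|Z|)^2\ge T-t$. At scaled transverse position $\mathbf X_\perp$,

$$1-\frac{|\mathbf X_\perp|^2}{\rho_<}\le\frac f{f_0}\le e^{-|\mathbf X_\perp|^2},\qquad\frac{f_0}{\rho_<}\le\rho_<^{-1/2}.\tag{A7}$$

Sum the deficits $1-f/f_0$ over later reversals, which occur at rate $\gamma f_0$. Using Eq. (A5) for these and for the phase gives

$$\mathbb E|W-W_*|\le C\int_{t_*}^T\frac{1+|\boldsymbol\xi|^2-\ln(T-t)}{\sqrt{T-t}}\,dt.$$

This tends to zero as $t_*\to1$, uniformly in $\gamma$.

Before $t_*$, we have $\ln(f/f_0)=-[1+o(1)]|\mathbf X_\perp|^2/(1-t^2)$. The counting measure of the reversals, divided by $\gamma$, converges to $(1-t^2)\,dt$. The central limit theorem of part 1 thus gives

$$\mathbb EW=A(\boldsymbol\xi)+o(1),\qquad A=\mathbb E\exp\int_0^1\left[-|\boldsymbol\xi+\sqrt\kappa B_t\hat{\mathbf x}|^2+i\chi tB_t\right]dt,$$

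where $B_t$ is a Brownian motion with variance $\operatorname{artanh}t$.

**The weight decouples from the endpoint.** Take two independent histories up to $t_*$, and continue them until both velocities are $-1$. In probability, this takes a time $O(1/\gamma)$ and leaves their positions $O(\gamma^{-1/2})$ apart. Their endpoint laws are then translates of each other. By Eq. (A4), they differ by $O(L^{-1/2})$ in total variation.

On the event $v_T=+1$, the endpoint law given the early history therefore approaches $p$ in mean total variation. Replacing $W$ by $W_*$ and then letting $t_*\to1$ shows that $\|e^{-r}K-Ap\|_1\to0$. Since $|e^{-r}K-Ap|\le2p$, Eq. (A6) gives

$$\|K\|_2^2=e^{2r}\|p\|_2^2\left[|A(\boldsymbol\xi)|^2+o(1)\right].\tag{A8}$$

**Integration over starting points.** Equation (A6) also gives $\|K\|_2^2\le Ce^{2r}\|p\|_2^2\,\mathbb E|W|$. Except with probability $Ce^{-c\gamma}$, at least $\gamma/4$ reversals precede $t=1/2$. If $\bar S$ is their mean position, Eq. (A7) implies

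$$|W|\le\exp\left(-\tfrac14|\boldsymbol\xi+\sqrt{\kappa\gamma}\,\bar S\hat{\mathbf x}|^2\right).$$

The variable $\sqrt\gamma\bar S$ is bounded in probability, and only $|\boldsymbol\xi|\le C\sqrt\gamma$ contributes. The tails in $\boldsymbol\xi$ are therefore uniformly small, and Eq. (A8) may be integrated over $\boldsymbol\xi$.

By Eq. (A1), $r\le\frac23(\gamma-\gamma^{1/3})$ for $|Z|>\gamma^{-1/3}$, whereas $r\ge\frac23\gamma-1$ for $|Z|<1/\gamma$. The omitted values of $Z$ are thus negligible. The factor $e^{2r}\|p\|_2^2$ is independent of $\kappa$ and $\beta$. At $\kappa=\beta=0$ we have $\int|A|^2d^2\xi=\pi/2$, so

$$\frac{F(\kappa,\beta)}{F(0,0)}=\frac2\pi\int d^2\xi\,|A|^2+o(1).$$

To evaluate this, place the two independent Brownian motions in $|A|^2$ on the two halves of $(-1,1)$. Integration over $\boldsymbol\xi$ leaves

$$\mathbb E\exp\int_{-1}^1\left[-\kappa(B_t-\bar B)^2+i\chi tB_t\right]dt,$$

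where $\bar B$ is the time average and $\sqrt{1-t^2}\,\dot B_t$ is white noise.

Let $P_l$ be the Legendre polynomials normalized in $L^2(-1,1)$. The functions $\sqrt{1-t^2}\,P_l'/\sqrt{l(l+1)}$, with $l\ge1$, form an orthonormal basis. Expanding the noise in this basis gives

$$B_t-\bar B=\sum_{l\ge1}\frac{z_lP_l(t)}{\sqrt{l(l+1)}},$$

with independent standard normal variables $z_l$. The exponent becomes $-\kappa\sum_lz_l^2/[l(l+1)]+i\chi z_1/\sqrt3$. Its Gaussian average is Eq. (14).

### 3. The gain exponent

**Lower bound.** If $|\beta|\le1/\gamma$, the phase in Eq. (A2) is at most $1/3$ in magnitude. Every path then contributes positively to $\mathrm{Re}\,K$.

Fix a small $d>0$ and take $|\mathbf X|\le d/2$. Keep only paths that satisfy $\sqrt\kappa|S_t|\le d/2$ until $t=1-2d$ and do not reverse afterward. At their reversals, $f\ge1-(t+d)^2$. Use $\gamma$ times this function as a Poisson rate. By Eq. (A3), the retained paths with odd $M$ have probability tending to $1/2$. Thus

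$$\|K\|_2^2\ge\tfrac12\|K\|_1^2\ge c\,e^{[4/3-O(d)]\gamma}.$$

Integrating over $\mathbf X$ and letting $d\to0$ after $\gamma\to\infty$ gives the lower half of Eq. (17). The upper half follows from Eq. (18).

**Upper bound.** Since $|K|\le\gamma e^{2\gamma/3}/2$, Eq. (18) follows once we show

$$\|K_{\mathbf X}\|_1\le C\exp\left[\tfrac23\gamma-c\gamma\min(\beta^2,1)\right].\tag{A9}$$

Choose $\ell<1/8$ so small that $f$ is holomorphic and nonzero for $|\mathbf X|\le\ell$ and complex $u,w$ within $2\ell$ of $1/2$. Here $u=t-S_t$ and $w=t+S_t$.

If $|\mathbf X|>\ell$, every path stays at scaled distance at least $\ell/2$ from the center for a fixed initial time. Equation (A1) then allows $r\le(2/3-c)\gamma$, which proves Eq. (A9).

For $|\mathbf X|\le\ell$ we deform the integration contour. The $j$th forward segment of a path has constant $u=u_j$. It runs from $t_j^-=(u_j+w_{j-1})/2$ to $t_j^+=(u_j+w_j)/2$. The sequences $u_j$ and $w_j$ are separately increasing, and the endpoint fixes the last $u$. Every other $u_j$ enters the integrand of Eq. (9) only through

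$$f(u_j,w_{j-1})\,f(u_j,w_j)\exp\left\{\tfrac i3\gamma\beta\left[(t_j^-)^3-(t_j^+)^3\right]\right\}.\tag{A10}$$

Let $I=[\frac12-\ell,\frac12+\ell]$. Fix $M$, the endpoint, all $w_j$, and those $u_j$ that lie outside $I$. Call these data admissible if the last $u$ lies beyond $I$ and every $w$ adjacent to a $u_j\in I$ is within $2\ell$ of $1/2$.

For admissible data, what remains is an ordered integral of holomorphic functions across $I$. Taking successive primitives shows that it is independent of the contour. We replace $u$ by $u+i\eta h(u)$, where $|\eta|\le\ell$ and $\eta\beta\le0$. The smooth function $0\le h\le1$ is supported in $I$ and equals one on its middle half. Inadmissible terms are left alone.

Since $f$ is real on the real axis, its modulus changes by a factor of at most $1+C\eta^2$. The same holds for each Jacobian. The exponential in Eq. (A10) acquires the modulus

$$\exp\left[-\gamma|\beta\eta|\,h(u_j)\int_{t_j^-}^{t_j^+}t\,dt\right]\le1.$$

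Let $\mathcal T$ be the event that $|S_t|\le\ell/8$ for all $t\le3/4$. Every path in $\mathcal T$ has admissible data. During $|t-\frac12|\le\ell/4$, it moves forward for a time of at least $\ell/8$, with $h=1$. Taking absolute values and using $f_0=1-t^2$ gives

$$\begin{aligned}
\|K\|_1&\le e^{2\gamma/3}\,\mathbb E\left[(1+C\eta^2)^M\left(e^{-c\gamma|\beta\eta|}+\mathbf 1_{\mathcal T^c}\right)\right]\\
&\le Ce^{2\gamma/3+C\gamma\eta^2}\left(e^{-c\gamma|\beta\eta|}+e^{-c\gamma}\right).
\end{aligned}$$

The second line uses the Poisson generating function, the Cauchy-Schwarz inequality and Eq. (A3). Choosing $|\eta|$ to be a sufficiently small constant times $\min(|\beta|,1)$ proves Eq. (A9).
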